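\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\xibar}{\overline{\xi}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
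\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Best approximations on split surfaces]{Curves of best approximation on split surfaces and Hall's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKinnon conjectured that the best rational approximations to a rational point on a projective variety lie on a curve. Lehmann, McKinnon and Satriano deduced this for split surfaces from Vojta's conjecture. We prove it unconditionally for every split rational surface of Picard rank at most seven, and in further cases of higher rank. We then identify what is needed to go further. On an explicit split surface of rank eight, an instance of the conjecture is equivalent to a polynomial bound for cubic Thue equations of square discriminant. On one of rank eleven, an instance is equivalent to Hall's conjecture with some positive exponent.
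\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Liouville's inequality says that a real algebraic number of degree $d\geq2$ cannot be approximated by rationals to an exponent greater than $d$, and its constant depends polynomially on the height of the number. Thue lowered the exponent for $d\geq3$, and Roth brought it down to Dirichlet's value $2$, but both lose this control of the constant. We will see that the same divide appears when one approximates a single rational point on a surface.

We use the approximation constants of McKinnon and Roth \cite{MR}. Fix a number field $k$ and a place $v$ of $k$, and write $\dist$ for the $v$-adic distance.

\begin{definition}
Let $X$ be a projective variety over $k$, let $A$ be an ample $\QQ$-divisor with height $H_A$, and let $P\in X(k)$. The approximation constant of a sequence of distinct points $Q_n\in X(k)$ converging to $P$ is the infimum of the real numbers $t$ for which $\dist(P,Q_n)^tH_A(Q_n)$ is bounded. The infimum over all such sequences is denoted $\alpha(P,A)$, and the infimum over those lying in a closed subset $W$ is denoted $\alpha(P,A|_W)$. An empty infimum is $\infty$.
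\end{definition}

\begin{conjecture}[McKinnon \cite{M}, as stated in \cite{LMS}]\label{conj:coba}
If $X$ is smooth and $\alpha(P,A)<\infty$, then $\alpha(P,A)=\alpha(P,A|_C)$ for some curve $C\subseteq X$.
\end{conjecture}

A smooth projective surface $X$ is \emph{split} if Galois acts trivially on $\Pic(X_{\kbar})$. For split rational surfaces, Conjecture~\ref{conj:coba} was proved in Picard rank at most four by McKinnon \cite{M}, in rank at most five by Casta\~neda \cite{Ca}, and for smooth cubic surfaces by McKinnon and Roth \cite{MR2}. The first two works also treat special configurations of higher rank. There are further unconditional results for certain toric varieties \cite{Hu}, for cubic hypersurfaces containing a line \cite{M2}, and for wonderful compactifications \cite{MMS}. The main theorem of Lehmann, McKinnon and Satriano \cite{LMS} covers all split surfaces, under the hypothesis that $P$ is \emph{essentially bounded}. This means that Zariski dense sequences have approximation constant at least $2$ with respect to $-K_X+\epsilon A$, for all ample $A$ and rational $\epsilon>0$. They obtain this hypothesis from Vojta's conjecture.

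Our subject is whether the hypothesis can be removed. The first result removes it in three situations. By a \emph{conic class} we mean the class of a fibre of a morphism $X_{\kbar}\to\PP^1$ with general fibre $\PP^1$.

\begin{theorem}\label{thm:main}
Let $X$ be a split rational surface over $k$, let $P\in X(k)$, and let $A$ be an ample $\QQ$-divisor. Conjecture~\ref{conj:coba} holds for $P$ and $A$ in each of the following cases.
\begin{enumerate}
\item $X$ has Picard rank at most seven, or more generally $h^0(X,-K_X)\geq4$.
\item $A^2\geq(A\cdot F)^2$ for some conic class $F$.
\item $X$ is a del Pezzo surface of degree two, $v$ is complex, and $P$ lies outside a thin subset of $X(k)$ which does not depend on $A$.
\end{enumerate}
\end{theorem}

Case (2) applies to $A+nF$ for large $n$. It therefore settles a nonempty open subcone of the ample cone on every split rational surface of rank at least two.

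One would like to have the conjecture unconditionally for all split surfaces. We do not prove this. We show instead that it contains the following two problems, both of which are open to our knowledge.

\begin{conjecture}[Polynomial form of Hall's conjecture]\label{conj:hall}
There are $c,\delta>0$ such that $|x^3-y^2|\geq cx^\delta$ for all positive integers $x,y$ with $x^3\neq y^2$.
\end{conjecture}

\begin{conjecture}\label{conj:thue}
There are $c,\kappa>0$ with the following property. If $\Phi$ is an integral binary cubic form whose discriminant is a nonzero square, $\|\Phi\|$ is the largest absolute value of its coefficients, and $x,y$ are integers with $\Phi(x,y)=m\neq0$, then $\max(|x|,|y|)\leq c\,(\|\Phi\|\,|m|)^\kappa$.
\end{conjecture}

Hall's conjecture \cite{Ha}, in its usual modern form, allows any $\delta<1/2$. The best result that we know of is Pasten's bound $\log x\ll_\epsilon|x^3-y^2|^{1/2+\epsilon}$ \cite{Pa}. Conjecture~\ref{conj:thue} asks for an improvement of Liouville's exponent for cyclic cubic irrationals which keeps a polynomial constant.

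\begin{theorem}\label{thm:hall}
Let $k=\QQ$ and $v=\infty$. Let $X$ be the split rational surface of Picard rank eleven constructed in Section~\ref{sec:hall}, with its point $P$ and its divisors $A_\eta$, which are ample for small rational $\eta>0$. The following are equivalent.
\begin{enumerate}
\item Conjecture~\ref{conj:coba} holds for $P$ and $A_\eta$ for all sufficiently small $\eta$.
\item Conjecture~\ref{conj:coba} holds for $P$ and $A_\eta$ for some sequence $\eta\to0$.
\item Conjecture~\ref{conj:hall} is true.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:thue}
The same equivalence holds for the split del Pezzo surface of degree two constructed in Section~\ref{sec:thue}, with Conjecture~\ref{conj:thue} in place of Conjecture~\ref{conj:hall}.
\end{theorem}

This second surface lies on the boundary of all three cases of Theorem~\ref{thm:main}. Conjecture~\ref{conj:thue} would follow if one could allow rank eight in (1), insert any factor less than $1$ on the right side of (2), or drop the thin set in (3); see Remark~\ref{rem:sharp}. The first surface gives the following.

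\begin{corollary}\label{cor:pillai}
Suppose that Conjecture~\ref{conj:coba} holds for split rational surfaces of Picard rank eleven over $\QQ$. Then Conjecture~\ref{conj:hall} is true, each positive integer is a difference of two perfect powers in only finitely many ways (Pillai's conjecture), and $n!+1$ is a square for only finitely many $n$.
\end{corollary}

Links between Vojta's conjecture for rational points and the $abc$ conjecture were found by Vojta \cite{Vo}, who attached auxiliary coordinates to an $abc$ triple, and by Yasufuku \cite{Ya}, who used iterated blow-ups of rational surfaces and Farey sequences. We borrow both devices. The additional difficulty here is that Conjecture~\ref{conj:coba} asserts no numerical inequality, so we have to control every rational curve through $P$.

Here is an outline of the proofs. Let $Y\to X$ be the blow-up at $P$, with exceptional curve $E$. The Liouville theorem of \cite{MR2} bounds the constants of dense sequences from below by the pseudo-effective threshold of $A$ along $E$. For Theorem~\ref{thm:main} we follow the method of \cite{M,MR2,MMS}: we write $A$ as a sum of classes whose thresholds can be estimated by counting sections, and find a curve which does at least as well as the resulting bound.

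The equivalences start from a nef class $\xi$ on $Y$ with $\xi^2=0$. We prove that, under suitable conditions on rational curves, Conjecture~\ref{conj:coba} for certain divisors near $\xi+E$ says exactly that no sequence of rational points approaching $P$ has heights asymptotic to $\xi$. For Theorem~\ref{thm:hall}, the class $\xi$ comes from an orbifold version of Mumford's strictly nef divisor \cite[Example I.10.6]{Har}, over the line with orbifold points of orders $2,3,7$. An exceptionally small value of $x^3-y^2$, together with a Dirichlet approximation to $y/x$, gives a point of small $\xi$-height. The Hodge index theorem then determines all its other heights and forces it to be close to $P$.

Section~\ref{sec:prelim} collects the facts we need about approximation constants and heights. Section~\ref{sec:general} proves cases (1) and (2) of Theorem~\ref{thm:main} and the criterion just described. Section~\ref{sec:surfaces} treats del Pezzo surfaces of degree two and the two examples.

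\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a split, geometrically rational, smooth projective surface over $k$, $P\in X(k)$, and $Y\to X$ is the blow-up at $P$ with exceptional curve $E$. Since there is a rational point, every divisor class on $Y$ is defined over $k$. Linear and numerical equivalence agree. We identify classes on $X$ with classes on $Y$ orthogonal to $E$, and curves on $X$ with their strict transforms. A curve is an integral curve over $k$ unless we say otherwise.

We write $h_D$ for a logarithmic height relative to $k$, and $\lambda_{D,u}$ for a local height at a place $u$; see \cite[Part B]{HS}. If $D$ is effective, then $O(1)\leq\lambda_{D,u}\leq h_D+O(1)$ away from its support. For $Q\in Y(k)\smallsetminus E$ we put
\[
\ell(Q)=\lambda_{E,v}(Q)=-\log\dist(P,Q)+O(1).
\]

\begin{definition}
Let $C\neq E$ be a curve on $Y$ which meets $E$ and has normalization $\PP^1_k$. For a geometric point $q$ of the normalization lying over $E$, let $m_q$ be the order at $q$ of a local equation of $E$. Let $r_q$ be $1$ if $q$ is defined over $k$, let it be $2$ if $q$ is defined over $k_v$ but not over $k$, and let it be $0$ otherwise. The \emph{weight} of $C$ is $w(C)=\max_q r_qm_q$. All other curves $C\neq E$ have weight $0$.
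\end{definition}

Conjugate points have the same $m_q$, so $w(C)\leq E\cdot C$.

\begin{theorem}[{\cite[Theorem 2.16]{MR}}]\label{thm:curve}
For $A$ ample on $X$ and any curve $C\neq E$ we have $\alpha(P,A|_C)=A\cdot C/w(C)$, read as $\infty$ if $w(C)=0$.
\end{theorem}

The cited theorem treats curves with normalization $\PP^1_k$. Any other curve with infinitely many rational points has genus one by Faltings' theorem, and then the constant is infinite by \cite[\S7.4]{Se}.

\begin{theorem}[{\cite[Theorem 3.3]{MR2}}]\label{thm:liouville}
Let $A$ be ample, and let $D\equiv A$ be an effective $\QQ$-divisor on $X$ of multiplicity at least $t$ at $P$. Then every sequence outside the support of $D$ has approximation constant at least $t$.
\end{theorem}

\begin{lemma}\label{lem:fail}
Suppose that Conjecture~\ref{conj:coba} fails for $P$ and $A$. For every $t>\alpha(P,A)$ and every proper closed subset $W\subset X$, some sequence outside $W$ has approximation constant less than $t$.
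\end{lemma}

\begin{proof}
Passing to a subsequence does not increase the approximation constant. Hence $\alpha(P,A|_W)$ is the minimum of the constants of the finitely many curves in $W$, and so it exceeds $\alpha(P,A)$. Take a sequence whose constant is less than both $t$ and $\alpha(P,A|_W)$. Only finitely many of its terms lie in $W$.
\end{proof}

For a pseudo-effective class $D$ on $X$, set
\[
\mu(D)=\sup\{t\geq0: D-tE\text{ is pseudo-effective}\}.
\]
This function is homogeneous and superadditive. Counting conditions at $P$ gives
\begin{equation}\label{eq:count}
h^0(X,D)>m(m+1)/2\quad\Longrightarrow\quad\mu(D)\geq m.
\end{equation}

\begin{corollary}\label{cor:liouville}
If $\alpha(P,A|_C)\leq\mu(A)$ for some curve $C$, then Conjecture~\ref{conj:coba} holds for $P$ and $A$.
\end{corollary}

\begin{proof}
Otherwise there is a rational $t$ with $\alpha(P,A)<t<\mu(A)$. The class $A-tE$ is big, so Theorem~\ref{thm:liouville} applies with this $t$ and contradicts Lemma~\ref{lem:fail}.
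\end{proof}

We will also attach numerical classes to sequences of points.

\begin{lemma}\label{lem:limit}
Let $H$ be ample on $Y$ and let $Q_n\in Y(k)$ be distinct points. After passing to a subsequence, there is a class $\gamma\in\Pic(Y)_\RR$ such that $h_D(Q_n)/h_H(Q_n)\to D\cdot\gamma$ for all $D$. If a curve $C$ contains infinitely many terms of this subsequence, then $\gamma=C/(H\cdot C)$. If no curve does, then $\gamma$ is nef.
\end{lemma}

\begin{proof}
We have $h_H(Q_n)\to\infty$, and the ratios are bounded because $H$ is ample. Choose the subsequence so that they converge for a basis of $\Pic(Y)$. On a curve, a ratio of heights tends to the ratio of the degrees \cite[B.3.5]{HS}, which gives the second assertion. The third holds because $h_C$ is bounded below off $C$.
\end{proof}

\section{General Results}\label{sec:general}

\subsection{Comparison with conics}

\begin{lemma}\label{lem:conic}
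For every conic class $F$ and ample $A$ there is a curve $C$ with $\alpha(P,A|_C)\leq A\cdot F$.
\end{lemma}

\begin{proof}
The unique member of $|F|$ through $P$ is defined over $k$, and its geometric components are smooth rational curves. If there are several, each has negative self-intersection, so is determined by its class, and so is defined over $k$. A component through $P$ thus has weight $1$, and its degree is at most $A\cdot F$.
\end{proof}

\begin{proposition}\label{prop:mmp}
Suppose that $X$ has Picard rank at least two and that $h^0(X,-K_X)\geq4$. Then for every ample $A$ there is a conic class $F$ with $A\cdot F\leq\mu(A)$.
\end{proposition}

\begin{proof}
We work over $\kbar$. By \eqref{eq:count} we have $\mu(-K_X)\geq2$. Run the minimal model program with scaling, starting from $(X_0,A_0)=(X,A)$. Given $X_j$ with an ample divisor $A_j$, let $s_j>0$ be the largest number for which $A_j+s_jK_{X_j}$ is nef. By the rationality and cone theorems \cite[Chapter 3]{KM}, $s_j$ is rational and this class vanishes on a $K_{X_j}$-negative extremal ray. If the ray is spanned by a $(-1)$-curve $e_j$, then $A_j\cdot e_j=s_j$. We contract $e_j$ and let $A_{j+1}$ be the pushforward of $A_j$. It is ample, and $s_{j+1}\geq s_j$. The process stops at a surface $X_r$ on which the ray is of fibre type. Denoting total transforms on $X$ by the same letters, we have for every $s$
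\begin{equation}\label{eq:mmp}
A\equiv-sK_X+(A_r+sK_{X_r})+\sum_{j<r}(s-s_j)e_j.
\end{equation}

Suppose that the last ray is spanned by the fibre $F$ of a ruling, and take $s=s_r$. Then $A\cdot F=2s$. The last two terms of \eqref{eq:mmp} are pseudo-effective, so $\mu(A)\geq2s$.

Otherwise $X_r=\PP^2$, $r\geq1$, and $A_r\equiv3s_rL$ for a line $L$. Take $s=s_{r-1}$ and $F=L-e_{r-1}$. Since $\mu(L)\geq1$, equation \eqref{eq:mmp} gives
\[
\mu(A)\geq2s+3(s_r-s)=A\cdot F.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, cases (1) and (2)]
In rank one we have $X\cong\PP^2_k$, and Corollary~\ref{cor:liouville} applies to a line through $P$. In rank at most seven, Riemann--Roch gives $h^0(X,-K_X)\geq K_X^2+1\geq4$. So (1) follows from Proposition~\ref{prop:mmp}, Lemma~\ref{lem:conic} and Corollary~\ref{cor:liouville}. For (2), the class $A-tE$ is big whenever $t^2<A^2$. Hence $\mu(A)\geq\sqrt{A^2}\geq A\cdot F$, and we conclude in the same way.
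\end{proof}

\subsection{Nef classes of square zero}

Let $\xi$ be a nef $\QQ$-divisor on $Y$ with $\xi^2=0$ and $\xi\cdot E=1$. By the Hodge index theorem,
\begin{equation}\label{eq:hodge}
\gamma\text{ nef and }\xi\cdot\gamma\leq0\quad\Longrightarrow\quad\gamma=(E\cdot\gamma)\,\xi.
\end{equation}

\begin{definition}
A sequence of distinct curves $C_n$ of positive weight has \emph{type} $\xi$ if $C_n/w(C_n)\to\xi$. A sequence of points $Q_n\in Y(k)\smallsetminus E$ has \emph{type} $\xi$ if $\ell(Q_n)\to\infty$ and $h_D(Q_n)/\ell(Q_n)\to D\cdot\xi$ for every divisor $D$ on $Y$. A curve $C\neq E$ is \emph{critical} if $\xi\cdot C=0$ and $w(C)=E\cdot C$.
\end{definition}

By Lemma~\ref{lem:limit}, a curve of negative self-intersection contains only finitely many terms of a sequence of points of type $\xi$.

\begin{theorem}\label{thm:criterion}
Let $B$ be a $\QQ$-divisor on $X$, and assume that
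\begin{enumerate}
\item[(a)] no sequence of curves has type $\xi$;
\item[(b)] $B\cdot C>w(C)\,B\cdot\xi$ for every critical curve $C$;
\item[(c)] some critical curve has positive weight.
\end{enumerate}
Then $A_\eta=\xi+E+\eta B$ is an ample class on $X$ for all small rational $\eta>0$. If some sequence of points has type $\xi$, then Conjecture~\ref{conj:coba} fails for $P$ and $A_\eta$ for all small $\eta$. If none does, then it holds for all small $\eta$.
\end{theorem}

\begin{proof}
The class $A_0=\xi+E$ satisfies $A_0\cdot E=0$ and $A_0^2=1$, and it is nef. Write it as the sum of an ample and an effective $\QQ$-divisor on $X$. For small $\eta$, this shows that $A_\eta$ is positive on all curves outside the effective part. On each of the finitely many remaining curves, either $A_0\cdot C>0$, or $C$ is critical of weight $0$ and $B\cdot C>0$. So $A_\eta$ is ample for small $\eta$ by Nakai's criterion.

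Fix an ample divisor $H$ on $Y$. For a curve $C\neq E$ put
\[
\Delta(C)=\xi\cdot C+\bigl(E\cdot C-w(C)\bigr).
\]
Both summands are nonnegative, and $\Delta(C)=0$ exactly when $C$ is critical. We claim that there is a $\delta>0$ such that $\Delta(C)\geq\delta H\cdot C$ for all but finitely many curves of positive weight. If not, there are distinct curves $C_n$ of positive weight with $\Delta(C_n)/(H\cdot C_n)\to0$. We may assume that $C_n/(H\cdot C_n)$ converges to a nonzero class $\gamma$, which is nef because the $C_n$ are distinct. Then $\xi\cdot\gamma=0$ and $w(C_n)/(H\cdot C_n)\to E\cdot\gamma$. By \eqref{eq:hodge} the sequence has type $\xi$, contrary to (a).

Now consider the identity
\[
A_\eta\cdot C-w(C)\,A_\eta\cdot\xi=\Delta(C)+\eta\bigl(B\cdot C-w(C)\,B\cdot\xi\bigr).
\]
The coefficient of $\eta$ is $O(H\cdot C)$, since $w(C)\leq E\cdot C$. By the claim, for small $\eta$ the right side is positive on all curves of positive weight outside a fixed finite set. On that set it is also positive for small $\eta$, because either $\Delta(C)>0$ or (b) applies. Theorem~\ref{thm:curve} therefore gives, for all small $\eta$,
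\[
\alpha(P,A_\eta|_C)>A_\eta\cdot\xi\qquad\text{for every curve }C.
\]
A sequence of points of type $\xi$ has approximation constant $A_\eta\cdot\xi$. So if one exists, the conjecture fails.

Conversely, suppose that the conjecture fails for $A_{\eta_n}$, where $\eta_n\to0$. Let $C_0$ be the curve in (c), and set
\[
t_n=\alpha(P,A_{\eta_n}|_{C_0})=1+\eta_n\,B\cdot C_0/w(C_0).
\]
Then $t_n\to1$ and $t_n>\alpha(P,A_{\eta_n})$. Enumerate the countably many curves on $Y$. By Lemma~\ref{lem:fail} we can choose distinct points $Q_n\notin E$, with $Q_n$ on none of the first $n$ curves, such that $\ell(Q_n)\geq n$ and
\[
h_\xi(Q_n)+h_E(Q_n)+\eta_nh_B(Q_n)\leq t_n\,\ell(Q_n).
\]
Pass to a subsequence having a nef limit class $\gamma$ as in Lemma~\ref{lem:limit}, and along which $\ell(Q_n)/h_H(Q_n)$ tends to a limit $c$. Since $\ell\leq h_E+O(1)$, we find
\[
\xi\cdot\gamma+E\cdot\gamma\leq c\leq E\cdot\gamma.
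\]
By \eqref{eq:hodge} we get $\gamma=c\,\xi$, and $c>0$ because $H\cdot\gamma=1$. Thus the subsequence has type $\xi$.
\end{proof}

To verify (a) we will use the following consequence of the Riemann--Hurwitz formula. For a nonconstant rational function $g$ on $\PP^1$,
\begin{equation}\label{eq:RH}
\deg g+2\leq\#g^{-1}\{0,1,\infty\}.
\end{equation}

\section{Surfaces of Picard rank eight and eleven}\label{sec:surfaces}

\subsection{Del Pezzo surfaces of degree two}

Let $S$ be a smooth cubic surface and let $Q\in S(k)$ lie on no line. The tangent plane section at $Q$ is an irreducible cubic with a double point at $Q$ and normalization $\PP^1_k$. As observed in \cite[\S4]{MR2}, it has weight $2$ at $Q$ if its tangent directions are defined over $k_v$ but not over $k$.

\begin{lemma}\label{lem:thin}
The points $Q$ at which these tangent directions are defined over $k$ form a thin subset of $S(k)$.
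\end{lemma}

\begin{proof}
The directions are the zeros of the second fundamental form, a section of $\Sym^2\Omega_S\otimes\OO(3)$ which vanishes only at the finitely many Eckardt points. It suffices to show that its discriminant is not a square in $\kbar(S)$.

If it were, the form would factor over $\kbar$ as $\omega_1\omega_2$, where $\omega_i\in H^0(\Omega_S\otimes M_i)$ has finitely many zeros and $M_i$ is a line bundle. The number $c_2(\Omega_S\otimes M_1)=9+M_1\cdot(M_1+K_S)$ is odd. So $\omega_1$ has a zero, which must be an Eckardt point. Near such a point, $S$ is the graph over its tangent plane of a function whose leading term is a binary cubic. This cubic has distinct roots, since plane sections of $S$ are reduced. The leading term of the discriminant is then a nonzero multiple of the Hessian of this cubic. That is a quadratic form with distinct roots, so the discriminant is not a square.
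\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case (3)]
Contracting any of the $56$ lines of $X$ gives a smooth cubic surface over $k$. We discard the points on the lines of $X$, and the $56$ thin sets given by Lemma~\ref{lem:thin}.

Choose a blow-down $X\to\PP^2$, with line class $L$ and exceptional curves $e_1,\dots,e_7$, for which $A\cdot L$ is least. Write $A=dL-\sum m_ie_i$ with $m_1\geq\dots\geq m_7>m_8=0$. Comparing with the quadratic transformation at the first three points shows that $d\geq m_1+m_2+m_3$. Put
\[
L_0=L,\quad L_1=L-e_1,\quad L_2=2L-e_1-e_2,\quad L_j=3L-e_1-\dots-e_j\quad(3\leq j\leq7).
\]
Then $A=(d-m_1-m_2-m_3)L_0+\sum_{j=1}^7(m_j-m_{j+1})L_j$, and all coefficients are nonnegative.

Since $L_1$ is a conic class, some curve has constant at most $A\cdot L_1$. On the cubic surface obtained by contracting $e_7$, the tangent section at the image of $P$ has weight $2$, because $k_v=\CC$. Its strict transform has constant at most $\frac12A\cdot L_6$. We compare these bounds with $\mu$:
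\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccccc}
D&L_0&L_1&L_2&L_3&L_4&L_5&L_6&L_7&L_0+L_7\\ \hline
D\cdot L_1&1&0&1&2&2&2&2&2&3\\
\frac12D\cdot L_6&\frac32&1&2&3&\frac52&2&\frac32&\frac32&3\\
\mu(D)\geq&1&1&2&3&\frac52&2&2&\frac32&3
\end{array}
\]
The last row follows from \eqref{eq:count}. Indeed, the classes $L_0$, $L_1$, $L_2$, $L_3$, $2L_4$, $L_5$, $L_6$, $2L_7$, $L_0+L_7$ have at least $3$, $2$, $4$, $7$, $16$, $5$, $4$, $7$, $8$ independent sections respectively.

By using $L_0+L_7$, we can write $A$ as a nonnegative combination of the nine listed classes which omits either $L_7$ or $L_0$. In the first case the table gives $\mu(A)\geq A\cdot L_1$, and in the second it gives $\mu(A)\geq\frac12A\cdot L_6$. Corollary~\ref{cor:liouville} applies in both cases.
\end{proof}

\subsection{Cubic Thue equations}\label{sec:thue}

Let $K=\QQ(\sqrt{-3})$, with ring of integers $\OO_K$. Viewing $K$ as a plane over $\QQ$, we obtain a projective line $\PP(K)\cong\PP^1_\QQ$. On $\PP(K)\times\PP(K)$, with points $([\tau],[\omega])$, consider the curve
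\[
E^\flat:\quad\Tr_{K/\QQ}(\tau\omega^3)=0.
\]
In the coordinates $t=-\bar\tau/\tau$ and $y=\omega/\bar\omega$, which are defined over $K$, it is the graph $t=y^3$. Thus $E^\flat\cong\PP^1_\QQ$, and the first projection makes it a cyclic triple cover. The deck transformations multiply $\omega$ by cube roots of unity, so they are defined over $\QQ$. The branch points $t=0,\infty$ are conjugate and irrational.

Blow up seven general rational points of $E^\flat$, lying in distinct fibres of $t$. Call the result $Y$, with exceptional curves $e_1,\dots,e_7$, and let $G$ and $G'$ be the classes of the fibres of $t$ and $y$. The strict transform $E\equiv G+3G'-\sum e_i$ of $E^\flat$ is a $(-1)$-curve. Contracting it gives a split rational surface $X$ of rank eight and a point $P\in X(\QQ)$. We set
\[
\xi=\tfrac13G,\qquad B=\tfrac73G-\sum e_i,\qquad A_\eta=\xi+E+\eta B.
\]
Then $\xi\cdot E=1$ and $B\cdot E=B\cdot\xi=0$.

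The surface $Y$, and hence $X$, is del Pezzo. To see this, it suffices to check that no class $R$ with $R^2=-2$ and $K_Y\cdot R=0$ is effective. Such a class would give a curve of bidegree $(1,0)$, $(1,1)$ or $(2,1)$, up to order, through $2$, $4$ or $6$ of the points respectively, or a curve of bidegree $(2,2)$ through all seven and singular at one. No curve of these bidegrees contains $E^\flat$. So general points of $E^\flat$ impose independent conditions, and no such curve exists.

\begin{lemma}\label{lem:thuehyp}
The hypotheses of Theorem~\ref{thm:criterion} hold over any number field $k$ not containing $\sqrt{-3}$, at any place.
\end{lemma}

\begin{proof}
A critical curve is a component of a fibre of $t$. Every such component meets $E$, so a critical curve has positive weight and lies over a $k$-point. A smooth fibre over a $k$-point meets $E$ transversally in three points, so its weight is at most $2$. The curve $G-e_i$ meets $E$ transversally in two rational points, so its weight is $1$. Hence the critical curves are exactly the $e_i$. They have weight $1$ and $B\cdot e_i=1$, which proves (b) and (c).

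Let $C$ be a curve of positive weight other than the $e_i$. The functions $t$ and $y$ on its normalization are not identically $0$ or $\infty$, since those values are not $k$-rational points of $\PP(K)$. Put $g=y^3/t$, which is not identically $1$. The curve $E^\flat$ has local equation $t(g-1)$ or $t^{-1}(g^{-1}-1)$, so
\[
m_q\leq|\ord_qt|+\max\bigl(0,\ord_q(g-1)\bigr).
\]
By the definition of weight, there is a set of one or two points $q$ with $\sum m_q=w(C)$. On this set, $g-1$ vanishes to total order at least $w(C)-2\deg t$. If $g$ is constant, we get $w(C)\leq2\deg t$. Otherwise \eqref{eq:RH} gives
\[
\deg g+2\leq(2\deg y+2\deg t)+\bigl(\deg g-w(C)+2\deg t+2\bigr).
\]
In both cases $w(C)\leq(2G'+4G)\cdot C$. Since $(2G'+4G)\cdot\xi=2/3<1$, this proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thue}]
We first show that Conjecture~\ref{conj:thue} is equivalent to the existence of $c,\kappa>0$ such that
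\begin{equation}\label{eq:thue}
|\omega|\leq c\,|\tau m|^\kappa\qquad\text{whenever }\tau,\omega\in\OO_K\text{ and }m=\Tr(\tau\omega^3)\neq0.
\end{equation}
In a basis of $\OO_K$, the form $\omega\mapsto\Tr(\tau\omega^3)$ has coefficients $O(|\tau|)$ and discriminant $(27\tau\bar\tau)^2$, which gives one implication. Conversely, let $\Phi$ have discriminant $d^2\neq0$. Its Hessian is an integral quadratic form $ax^2+bxy+\cdots$ of discriminant $-3d^2$, with coefficients $O(\|\Phi\|^2)$. It is proportional to $\Lambda\bar\Lambda$, where $\Lambda=2ax+(b+d\sqrt{-3})y$. A binary cubic with distinct roots is a combination of the cubes of the factors of its Hessian. By Cramer's rule, therefore, $n\Phi=\Tr(\tau\Lambda^3)$ for a positive integer $n$ and some $\tau\in\OO_K$, both bounded polynomially in $\|\Phi\|$. Since $\max(|x|,|y|)\ll\|\Phi\|^2|\Lambda(x,y)|$, the other implication follows.

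Next, \eqref{eq:thue} fails for all $c,\kappa$ if and only if there is a sequence of pairs $(\tau,\omega)$ with
\begin{equation}\label{eq:badthue}
m\neq0,\qquad|\omega|\to\infty,\qquad\log|\tau m|=o(\log|\omega|).
\end{equation}
We may take $\tau$ and $\omega$ to be primitive vectors of $\OO_K$, since their contents divide $m$. If $[\tau]$ is one of the seven special values, then $m$ is a product of three fixed, pairwise independent, rational linear forms in $\omega$, and so $|m|\gg|\omega|$. Thus a sequence satisfying \eqref{eq:badthue} eventually avoids the seven reducible fibres. So does a sequence of type $\xi$.

Let $Q=([\tau],[\omega])$ lie outside $E$ and these fibres, with $\tau,\omega$ primitive. We have $h_G(Q)=\log|\tau|+O(1)$ and $h_{G'}(Q)=\log|\omega|+O(1)$. Both $h_{e_i}(Q)$ and $\lambda_{e_i,\infty}(Q)$ are $O(\log|2\tau|)$, because $e_i$ and $G-e_i$ are effective. Finally $\lambda_{E^\flat,\infty}(Q)=\log|\tau\omega^3/m|+O(1)$, so
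\[
\ell(Q)=3\log|\omega|-\log|m|+O(\log|2\tau|).
\]
The classes $G$, $G'$, $e_i$ have intersection numbers $0$, $1/3$, $0$ with $\xi$. Hence a sequence of such points has type $\xi$ exactly when it satisfies \eqref{eq:badthue}. Lemma~\ref{lem:thuehyp} and Theorem~\ref{thm:criterion} complete the proof.
\end{proof}

\begin{remark}\label{rem:sharp}
This surface has rank eight and $h^0(X,-K_X)=3$. The class $F=e_1+E$ is a conic class on $X$, and $A_\eta^2/(A_\eta\cdot F)^2\to1$ as $\eta\to0$. Moreover, a sequence of type $\xi$ over $\QQ$ still has type $\xi$ at the complex place of $\QQ(i)$, since both the heights and $\ell$ are doubled. By Lemma~\ref{lem:thuehyp}, Conjecture~\ref{conj:coba} for $P$ at that place implies Conjecture~\ref{conj:thue}. This justifies the three assertions made after Theorem~\ref{thm:thue}.
\end{remark}

\subsection{Hall's conjecture}\label{sec:hall}

Start from $\PP^1\times\PP^1$ over $\QQ$, with coordinates $(s,z)$. For $i\in\{0,1,\infty\}$, take local coordinates $(\sigma,u)$ at the point $(i,i)$, namely $(s,z)$, $(s-1,z-1)$ and $(1/s,1/z)$ respectively. For a reduced fraction $a/b$, let $D_i(a/b)$ be the divisor of the monomial valuation giving $\sigma$ order $b$ and $u$ order $a$. Thus $D_i(0)$ is the fibre $s=i$, and blowing up $(i,i)$ produces $D_i(1)$. Blowing up the intersection of $D_i(a/b)$ and $D_i(a'/b')$ produces $D_i((a+a')/(b+b'))$. Let $Y$ be obtained by the ten blow-ups which produce, in order,
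\[
D_0(1),\,D_0(\tfrac12);\qquad D_\infty(1),\,D_\infty(\tfrac12),\,D_\infty(\tfrac13);\qquad
D_1(1),\,D_1(\tfrac12),\,D_1(\tfrac13),\,D_1(\tfrac25),\,D_1(\tfrac37).
\]
Write $E_0=D_0(\frac12)$, $E_\infty=D_\infty(\frac13)$ and $E=E_1=D_1(\frac37)$. Let $X$ be the surface before the last blow-up, and let $P$ be the centre of that blow-up. Then $X$ is split, rational, and of rank eleven.

Let $F$ be the class of a fibre of $s$. The curves $E_0,E_\infty,E_1$ have multiplicities $n_0=2$, $n_\infty=3$, $n_1=7$ in their fibres. Let $R_1,\dots,R_{10}$ be the other components of these three fibres.

Let $U_i$ be the complement in $\PP^1$ of the two special points other than $i$. Over $U_i$, the surface $Y$ is open in a toric surface with torus coordinates $\sigma,u$. Deleting from its fan all rays except $(0,\pm1)$ and the ray of $E_i$ contracts the $R_j$ in that fibre. These contractions glue to a morphism $Y\to\Ybar$ over $\PP^1$, where $\Ybar$ is normal and $\QQ$-factorial, with irreducible fibres. Let $Z\subset\Ybar$ be the section $z=\infty$, and put
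\[
\zeta_0=zs^{-1/2},\qquad\zeta_\infty=zs^{-1/3},\qquad\zeta_1=(z-1)(s-1)^{-3/7}.
\]
The rational function $\zeta_i^{n_i}$ is a character orthogonal to the ray of $E_i$. Consequently,
\begin{equation}\label{eq:chart}
\text{over }U_i,\text{ the function }\zeta_i^{n_i}\text{ is a morphism from }\Ybar\text{ to }\PP^1\text{ with polar divisor }n_iZ.
\end{equation}
In particular, if $C$ is a section $z=\varphi(s)$ with $\varphi\in\CC(s)$, then the local intersection number of $C$ and $Z$ over a point $c\in U_i$ is $\max(0,-\ord_c\zeta_i|_C)$.

For the section $Z_0$ given by $z=0$, this yields $Z\cdot Z_0=3/7$. The divisor of $z$ on $\Ybar$ is $Z_0-Z+E_0-E_\infty$. Hence $Z\equiv Z_0+F/6$ and $Z^2=25/42$. The class
\[
\xibar=Z-\tfrac{25}{84}F
\]
therefore satisfies $\xibar^{\,2}=0$ and $\xibar\cdot F=1$.

\begin{proposition}\label{prop:nef}
We have $\xibar\cdot C>0$ for every irreducible curve $C$ on $\Ybar_\CC$.
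\end{proposition}

\begin{proof}
This is clear for fibres and for $Z$. Let $C$ be a section $z=\varphi(s)$. If $\varphi(0)\neq0$, the point $0$ contributes at least $1/2$ to $Z\cdot C$. If $\varphi(1)\neq1$, the point $1$ contributes at least $3/7$. Otherwise $\varphi$ is nonconstant and has a pole outside $\{0,1\}$, which contributes at least $2/3$. In every case $Z\cdot C\geq3/7>25/84$.

Now suppose that $C$ has degree $d\geq2$ over $\PP^1$ and that $\xibar\cdot C\leq0$. Let $V\to\PP^1$ be a connected Galois cover, of genus $g$ and with group $\Gamma$, which has ramification index $n_i$ over $i$ and is unramified elsewhere. The Klein quartic is one example. The normalization $S$ of $\Ybar\times_{\PP^1}V$ is a $\PP^1$-bundle over $V$. Indeed, near a point over $i$ the base has local coordinate $\sigma^{1/n_i}$, and the toric description shows that $\zeta_i$ is a fibre coordinate.

Let $\xi'$ be the pullback of $\xibar$ to $S$, and let $F'$ be a fibre. Since $\xi'^2=0$ and $\xi'\cdot F'=1$, we have $K_S\equiv-2\xi'+(2g-2)F'$. The pullback $C'$ of $C$ is reduced, and $C'\equiv d\xi'+cF'$ with $c=|\Gamma|\,\xibar\cdot C\leq0$. By adjunction,
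\[
-2\chi(\OO_{C'})=d(2g-2)+2(d-1)c.
\]
Riemann--Hurwitz for the normalization of $C'$ shows that the left side is at least $d(2g-2)$, with equality only if $C'$ is smooth and \'etale over $V$. As $c\leq0$, equality holds.

It follows that the normalization of $C$ is branched over $\PP^1$ only at the points $i$, with ramification indices dividing $n_i$. If $d=2$, the only possible branch point is $0$, which is absurd. So $d\geq3$. The Galois closure over $\PP^1$ of a component of $C'$ is again \'etale over $V$, and we repeat the argument with this curve in place of $V$. Then $C'$ is a union of $d\geq3$ disjoint sections, so $S\cong V\times\PP^1$ over $V$.

Every morphism $V\to\PGL_2$ is constant. Hence $\Gamma$ acts on the second factor through a homomorphism $\Gamma\to\PGL_2(\CC)$. The stabilizer of a point over $s=1$ multiplies $\zeta_1$ by the seventh roots of unity, so the image contains an element of order $7$. On the other hand, $\Gamma$ is generated by elements of orders $2,3,7$ with product $1$, so it is perfect. The only nontrivial finite perfect subgroups of $\PGL_2(\CC)$ are icosahedral, of order $60$. This is a contradiction.
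\end{proof}

Let $\xi$ be the pullback of $7\xibar$ to $Y$. It is nef, with
\[
\xi^2=0,\qquad\xi\cdot F=7,\qquad\xi\cdot E_i=7/n_i,
\]
and the only curves orthogonal to it are the $R_j$. Choose an ample divisor $H_X$ on $X$ and put
\[
B=H_X-\tfrac17(H_X\cdot\xi)F,\qquad A_\eta=\xi+E+\eta B.
\]

\begin{lemma}\label{lem:hallhyp}
The hypotheses of Theorem~\ref{thm:criterion} hold.
\end{lemma}

\begin{proof}
We have $B\cdot\xi=0$ and $B\cdot R_j=H_X\cdot R_j>0$, which gives (b). The curve $D_1(\frac12)$ is critical of weight $1$, which gives (c). For a rational curve $C$ not contained in a fibre, \eqref{eq:RH} applied to $s$ gives
\[
F\cdot C\leq\Bigl(E_0+E_\infty+E_1+\sum R_j\Bigr)\cdot C.
\]
A sequence of curves of type $\xi$ would yield $7\leq\frac72+\frac73+1$, which is false. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
Conjecture~\ref{conj:hall} is false if and only if there is a sequence of pairs of positive integers $(x,y)$ with
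\begin{equation}\label{eq:badhall}
r=x^3-y^2\neq0,\qquad x\to\infty,\qquad\log|r|=o(\log x).
\end{equation}
By Lemma~\ref{lem:hallhyp} and Theorem~\ref{thm:criterion}, it suffices to show that such a sequence exists if and only if some sequence of points has type $\xi$. We omit the index of the sequence.

\smallskip
\emph{From points to integers.} Let the points $Q$ have type $\xi$, and write $\ell=\ell(Q)$. They eventually avoid the three special fibres, whose components have negative self-intersection. Write $s(Q)=a/b$ in lowest terms, with $b>0$. We have $h_F(Q)=7\ell+o(\ell)$ and $h_{R_j}(Q)=o(\ell)$, and so also $\lambda_{R_j,\infty}(Q)=o(\ell)$. The fibre over $1$ is $7E$ plus a combination of the $R_j$. Hence $-\log|s-1|=7\ell+o(\ell)$, which gives
\[
a>0,\qquad\log b=7\ell+o(\ell),\qquad\log|b-a|=o(\ell).
\]

Spread out $Y$, the morphism $s$ and the decompositions of the special fibres over some $\ZZ[1/N]$. If $p\nmid N$ and $\ord_pa$ is odd, then $Q$ meets some $R_j$ modulo $p$, because $E_0$ has multiplicity $2$. The same is true if $3\nmid\ord_pb$. The sum of $\log p$ over all these primes is at most $\sum h_{R_j}(Q)+O(1)=o(\ell)$. Thus $a=a_1a_2^2$ and $b=b_1b_2^3$, where all factors are positive integers and $\log(a_1b_1)=o(\ell)$. The identity
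\begin{equation}\label{eq:twist}
(a_1b_1b_2)^3-(a_1^2b_1a_2)^2=a_1^3b_1^2(b-a)
\end{equation}
now provides a sequence satisfying \eqref{eq:badhall}.

\smallskip
\emph{From integers to points.} Suppose that \eqref{eq:badhall} holds, and put $M=x^{11/28}$. Dirichlet's theorem gives integers $a,b$ with $1\leq b\leq M$ and $|by/x-a|\leq1/M$. Since $y/x\sim x^{1/2}$, we have $1\leq a\ll x^{25/28}$ for large $x$. Let $Q\in Y(\QQ)$ be the point
\[
s=\frac{y^2}{x^3}=1-\frac{r}{x^3},\qquad z=\frac{by}{ax}.
\]
It lies outside the special fibres. Since $\gcd(x^3,y^2)$ divides $r$,
\begin{equation}\label{eq:hF}
h_F(Q)=3\log x+o(\log x),\qquad-\log|s-1|=3\log x+o(\log x).
\end{equation}

We bound the height $h_Z(Q)$ on $\Ybar$ place by place. By \eqref{eq:chart}, a local height for $Z$ is given by $\log^+|\zeta_i|$ as long as $s$ stays in a bounded subset of the affine curve $U_i$. At a prime $p$ we may therefore use $\zeta_0$ if $|s|_p<1$, use $\zeta_\infty$ if $|s|_p>1$, and use $\zeta_1$ if $|s|_p=1$. The errors are bounded at each prime and, by spreading out \eqref{eq:chart}, vanish at all but finitely many. At the real place we may use $\zeta_1$, since $s\to1$.

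We have $\zeta_0^2=(b/a)^2x$ and $\zeta_\infty^3=(b/a)^3y$. So $|\zeta_0|_p$ and $|\zeta_\infty|_p$ are at most $|a|_p^{-1}$. If $|s|_p=1$, then $|z|_p=|\zeta_0|_p\leq|a|_p^{-1}$ and $|s-1|_p\geq|r|_p$, and so $|\zeta_1|_p\leq|a|_p^{-1}|r|_p^{-3/7}$. The primes therefore contribute at most
\[
\log a+\tfrac37\log|r|+O(1).
\]
At the real place $|z-1|\leq1/(aM)$ and $|s-1|\geq x^{-3}$, so $|\zeta_1|\leq x^{9/7}/(aM)=x^{25/28}/a$. Because $a\ll x^{25/28}$, this place contributes at most $\frac{25}{28}\log x-\log a+O(1)$. Adding these bounds and using \eqref{eq:hF}, we obtain
\begin{equation}\label{eq:small}
\tfrac17h_\xi(Q)=h_Z(Q)-\tfrac{25}{84}h_F(Q)+O(1)\leq o(\log x).
\end{equation}

Pass to a subsequence with a limit class $\gamma$ as in Lemma~\ref{lem:limit}. The heights of $s$ and $z$ are $O(\log x)$, and $Q$ avoids the exceptional curves, so any ample height of $Q$ is comparable to $\log x$. Thus $F\cdot\gamma>0$ by \eqref{eq:hF}, and $\xi\cdot\gamma\leq0$ by \eqref{eq:small}. By Proposition~\ref{prop:nef}, no curve has a class with these two properties. So $\gamma$ is nef by Lemma~\ref{lem:limit}, and it is proportional to $\xi$ by \eqref{eq:hodge}. Normalizing by means of \eqref{eq:hF}, we get
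\[
h_D(Q)=\tfrac37(D\cdot\xi)\log x+o(\log x)\qquad\text{for every }D.
\]
In particular $h_{R_j}(Q)=o(\log x)$, and hence $\lambda_{R_j,\infty}(Q)=o(\log x)$. The decomposition of the fibre over $1$ and the second half of \eqref{eq:hF} now give $\ell(Q)=\frac37\log x+o(\log x)$. The sequence has type $\xi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pillai}]
Conjecture~\ref{conj:hall} follows from Theorem~\ref{thm:hall}, and the remaining deductions are standard. Fix a positive integer $r$, and let $a$ and $b=a+r$ be positive integers. Apply Conjecture~\ref{conj:hall} to \eqref{eq:twist}, with $a_1$ squarefree and $b_1$ cubefree. This gives
\[
b\ll_r\rad(ab)^\kappa
\]
for an absolute constant $\kappa$, where $\rad$ denotes the product of the distinct prime factors.

If $n!=(m-1)(m+1)$, we get $\sqrt{n!}\ll\rad(n!)^\kappa\leq4^{\kappa n}$, so $n$ is bounded.

If $a=x^m$ and $b=y^n$ with $x,y,m,n\geq2$, then $\rad(ab)\leq b^{1/m+1/n}$. So for large $b$ the smaller exponent is bounded. By the theorem of Schinzel and Tijdeman \cite{ST}, a fixed polynomial with at least two distinct roots represents perfect powers greater than $1$ only with bounded exponent. Hence the other exponent is bounded too. For fixed exponents there are finitely many solutions, by factoring if $m=n=2$ and by Siegel's theorem otherwise.
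\end{proof}

\end{document}
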